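# The maximum entropy of a sum of many independent bounded random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that the differential entropy of a sum of $n$ independent $[0,1]$-valued random variables is largest when one summand is uniform and the others are fair bits. Ordentlich proved this in 2006 for symmetric summands. Kovačević conjectured an analogue on $\{0,\dots,r\}$, known for $r\le2$. We prove both conjectures, and determine all maximizers, for every $n$ above an absolute constant that does not depend on $r$. This gives the exact high-SNR sum capacity of the peak-limited Gaussian multiple-access channel with that many users.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent and let $S=X_1+\dots+X_n$. Write $H_n$ for the entropy of $\mathrm{Bin}(n,1/2)$. Logarithms are natural.

### Previous results

* For $X_i\in\{0,1\}$, Shepp and Olkin [3] and Mateev [4] proved $H(S)\le H_n$.
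* For $X_i\in[0,1]$ symmetric about $1/2$, Ordentlich [5] proved $h(S)\le H_{n-1}$, and Yu [6] gave a shorter derivation. The same bound is conjectured without symmetry; see [5] and [7, §2].
* For $X_i\in\{0,\dots,r\}$, Kovačević [7] conjectured that the maximum of $H(S)$ is
$$H_{n,r}:=\log\big(e^{H_n}+(r-1)e^{H_{n-1}}\big).$$
He proved this for $n=2$, and in 2026 for $r=2$ and all $n$ [8]. He also showed in [8] that the ultra-log-concavity behind those proofs fails for $r=3$.

To my knowledge, neither the continuous conjecture nor any case $r\ge3$ of the discrete one was known for a single $n\ge3$.

### New results

There is an absolute constant $n_0$ such that the following hold for all $n\ge n_0$.

**Theorem 1.** *If $X_i\in[0,1]$, then $h(S)\le H_{n-1}$. Equality holds exactly when one summand is uniform on $[0,1]$ and the others are uniform on $\{0,1\}$.*

**Theorem 2.** *For every $r\ge2$, if $X_i\in\{0,\dots,r\}$, then $H(S)\le H_{n,r}$. Equality holds exactly when $n-1$ summands are uniform on $\{0,r\}$ and the remaining one has mass $\frac12e^{H_n-H_{n,r}}$ at each of $0,r$ and mass $e^{H_{n-1}-H_{n,r}}$ at every other point.*

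Thus $H_{n,r}$ is the sum capacity of the $n$-user adder channel with inputs in $\{0,\dots,r\}$.

**Corollary 3.** *The $n$-user channel $Y=\sum X_i+Z$, with $X_i\in[0,A]$ and $Z\sim\mathcal N(0,1)$, has sum capacity*
$$\log A-\tfrac12\log(2\pi e)+H_{n-1}+o(1)\qquad(A\to\infty).$$

The two-user high-SNR sum capacity is determined in [9].

**What remains open.** The constant $n_0$ is effective but very large, and I have not computed it. The cases $3\le n<n_0$ are not settled here.

### Method

The starting point is the minimum-energy signaling of Li, Moser, Wang and Wigger [1], whose one-output case is in [2]. They represent each point of a linear image of a cube by an input whose surplus coordinates all sit at endpoints. This tiles the image. They then split the information into tile index and position within the tile, and bound it by duality.

For a sum, the tile index is $\lfloor S\rfloor$ and the position is $S\bmod1$. This splitting also appears in [7]. The representation in [1] requires the inputs to cooperate, and ours are independent. We therefore apply it two inputs at a time, replacing each pair by a carry in $\{0,1\}$ and a remainder in $[0,1]$.

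For randomly reflected inputs this gives an exact identity (§3). A Fourier multiplier then undoes the reflections (§4). The outcome is a variance inequality valid for every $n$, from which we deduce the theorems (§§5–6).

### Standard facts

**(F1)** For probability measures $P,Q$, we have $\int f\,dQ\le D(Q\|P)+\log\int e^f dP$. If $P$ is the law of a sum of at most $n$ independent $[0,1]$-valued variables, Hoeffding's lemma then gives $D(Q\|P)\ge\frac2n(\text{difference of means})^2$.

**(F2)** If $W$ is a sum of $N$ independent $[0,1]$-valued variables with $\mathbb EW=Np$, then $\mathbb Ef(W)\le\mathbb Ef(\mathrm{Bin}(N,p))$ for convex $f$. This follows from Jensen's inequality and [10].

**(F3)** $H_n=\frac12\log(\pi en/2)+O(n^{-2})$; see [11].

**(F4)** A trigonometric polynomial $f$ of degree at most $d$ satisfies $\|f'\|_1\le2\pi d\|f\|_1$. The Jackson kernel $J_d$ is an even probability density and a trigonometric polynomial of degree at most $d$. Its first absolute moment is $O(1/(d+1))$, and $J_d(x)\ge c(d+1)$ for $|x|\le c/(d+1)$.

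## 2. Setup and equidistribution

We treat both theorems together, with $r\in\{2,3,\dots,\infty\}$ and $1/\infty=0$. Let $\Gamma$ be the subgroup of order $r$ of $\mathbb T=\mathbb R/\mathbb Z$, with $\Gamma=\mathbb T$ when $r=\infty$. After dividing by $r$ in Theorem 2, we have $X_i\in[0,1]$ and $X_i\bmod1\in\Gamma$.

Write $\langle f\rangle$ for the average of $f$ over $\Gamma$, and $\|f\|_\Gamma^2=\langle|f|^2\rangle$. The norms $\|f\|_p$ use Lebesgue measure. For real $x$, let $\|x\|$ be the distance to $\mathbb Z$ and let $e(x)=e^{2\pi ix}$. Put $\Delta F(k)=F(k+1)-F(k)$. Covariance is bilinear. Constants in $\lesssim$ and $O(\cdot)$ are absolute unless subscripted.

Let $N=n-1$, $K=\lfloor S\rfloor$, $\Theta=\{S\}$ and $a(k)=\mathbb Ee(kS)$. Let $D$ be the relative entropy of $\Theta$ with respect to the uniform law on $\Gamma$. We may assume $D<\infty$. Then
$$H(K|\Theta)-D=\begin{cases}h(S),&r=\infty,\\ H(S)-\log r,&r<\infty.\end{cases}\tag{1}$$

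Number the variables so that $|\mathbb Ee(X_1)|$ is minimal. Put $W=X_2+\dots+X_n$, $p_i=\mathbb EX_i$, and
$$m=\sum_i(p_i-\tfrac12)^2,\qquad \delta=\sum_i\mathbb EX_i(1-X_i).$$
Then $\operatorname{Var}S=n/4-m-\delta$. To measure how far $X_2,\dots,X_n$ are from being bits, define
$$\lambda(x)=\sum_{i\ge2}\mathbb E\min\Big(1,\frac{\|X_i\|}x\Big),\qquad \sigma=\int_0^\infty\min(1,\lambda(x))^2dx,\qquad \tau=\sigma+D+\frac1r.$$

The function $\lambda$ is continuous and nonincreasing, while $x\lambda(x)$ is nondecreasing and at most $2\delta$. Hence $\sigma\le4\delta$ and
$$\lambda(x)\le\sqrt{\tau/x}\ \ (x\ge\tau),\qquad \lambda(x)\le\tau/x\ \ (x\le\tau),\qquad \sum_{k\ge1}\frac{\min(1,\lambda(1/k))^2}{k^2}\le2\sigma.\tag{2}$$
For any subsum $Q$ of $W$,
$$\mathbf 1_{\|Q\|\ge x}\le\sum_{i\ge2}\min(1,\|X_i\|/x),\qquad |1-\mathbb Ee(kQ)|\le2\pi\lambda(1/|k|).\tag{3}$$
For any subsum $Q=\sum_{i\in I}X_i$ of $S$, independence gives
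$$\operatorname{Cov}(Q,f(Q))=\sum_{i\in I}\mathbb E\big[(X_i-p_i)\big(f(Q)-f(Q-X_i)\big)\big].\tag{4}$$

The main estimate is the following.

**Proposition 4.** *There is an absolute $c_0>0$ such that, for every $\varepsilon\in(0,1)$ and all $n,r$,*
$$V:=\mathbb E\operatorname{Var}(S|\Theta)\le\frac N4+\frac1{4r}-(1-\varepsilon)m-c_0\frac{\sigma^2}\tau+\varepsilon\tau+C_\varepsilon D.$$

If $\tau=0$, read $\sigma^2/\tau$ as $0$. In that case $X_1$ is uniform, the other summands are bits, and $V=N/4-m$. We assume $\tau>0$ until the end of §4.

**Lemma 5.**

(a) *If $|f|\le1$, then $|\mathbb Ef(\Theta)-\langle f\rangle|\lesssim D+\sqrt D\,\|f\|_\Gamma$.*

(b) *If $0\le b_k\le1/k$ for $1\le k\le r/2$ and $\sum b_k^2\le\xi$, then $\sum b_k|a(k)|\lesssim D+\sqrt{D\xi}$.*

(c) *If $f$ is continuous on $\mathbb T$ with variation $O(1)$, the bound in (a) holds with $\Theta$ replaced by any $\Gamma$-valued $\Theta'$ satisfying $|\mathbb Ee(k\Theta')|=|a(k)|$ for all $k$.*

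*Proof.* (a) By (F1), $t(\mathbb Ef(\Theta)-\langle f\rangle)\le D+t^2\|f\|_\Gamma^2$ for $|t|\le1$. Optimize over $t$.

(b) For finite $r$, add to $\Theta$ an independent uniform variable on $[-\frac1{2r},\frac1{2r}]$. The result has relative entropy $D$ on $\mathbb T$, and each relevant $|a(k)|$ is multiplied by at least $2/\pi$. So we may assume that $r=\infty$, that the sum is finite, and that $0<\xi\le2$.

Choose unimodular $z_k$ so that $f(x)=\operatorname{Re}\sum b_kz_ke(kx)$ has $\mathbb Ef(\Theta)=\sum b_k|a(k)|$. The part of $f$ with $k\le1/\xi$ is bounded by $1$ and has squared $L^2$ norm at most $\xi$. By Hausdorff–Young, for $j\ge2$ the rest has $L^j$ norm at most
$$\Big(\sum_{k>1/\xi}k^{-j/(j-1)}\Big)^{(j-1)/j}\lesssim j\,\xi^{1/j}.$$
Thus $\int|f|^j\le(Cj)^j\xi$. Since $\int f=0$, we get $\int e^{tf}\le1+C't^2\xi$ for $0\le t\le c$. Apply (F1) and optimize over $t$.

(c) The Fourier coefficients of $f$ on $\Gamma$ are $O(1/|k|)$ for $0<|k|\le r/2$. Apply (b), using Fejér sums if $r=\infty$. ∎

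Fix a sufficiently small absolute $c_1>0$ and put $N_1=\lfloor c_1/\tau\rfloor\le r/2$. By (2) and (3),
$$|\mathbb Ee(kQ)|\ge\tfrac12\quad\text{for }|k|\le N_1\text{ and every subsum }Q\text{ of }W.\tag{5}$$

**Lemma 6.** *Every arc $\mathcal I\subset\mathbb T$ satisfies $\Pr(X_1\bmod 1\in\mathcal I)\lesssim\tau+|\mathcal I|$. If $f:[0,1]\to[-1,1]$ has variation $O(1)$, then*
$$\Big|\mathbb Ef(X_1)-\int f\Big|\lesssim\tau+\sqrt D\,\|f\|_2.$$
*In particular, for an absolute $L_0$, every arc with $|\mathcal I|\ge L_0\tau$ has probability at least $|\mathcal I|/2$.*

*Proof.* We may assume $\tau\le3$, so that $N_1+1\asymp1/\tau$. By (5), $|\mathbb Ee(kX_1)|\le2|a(k)|$ for $|k|\le N_1$. Let $J=J_{N_1}$. Lemma 5(b), with $b_k=1/(N_1+1)$ for $k\le N_1$, gives $\mathbb EJ(X_1-x)\lesssim1$ for all $x$. The first claim follows from (F4).

Extend $f$ periodically from $[0,1)$. The possible atom of $X_1$ at $1$ costs $O(\tau)$. Partitioning $\mathbb T$ into arcs of length comparable to $\tau+\|y\|$ gives
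$$\mathbb E|f(X_1+y)-f(X_1)|\lesssim\tau+\|y\|.$$
So replacing $f$ by $f*J$ costs $O(\tau)$. Finally,
$$\Big|\mathbb E(f*J)(X_1)-\int f\Big|\le4\sum_{1\le k\le N_1}|\hat f(k)||a(k)|,$$
and Lemma 5(b) applies. ∎

**Reductions for Proposition 4.** If $\delta\ge1/2$, then $V\le\operatorname{Var}S\le N/4-m-\sigma/8$, which suffices. So assume $\delta\le1/2$, and hence $\sigma\le2$. The bound $V\le\operatorname{Var}S$ also suffices when $D$ exceeds any fixed positive constant.

In §§3–4 we therefore assume that $D$ is below a small absolute constant. Then $\tau\le3$, and
$$|\mathbb Ee(X_1)|\le\tfrac12.\tag{6}$$
Indeed, otherwise every $|\mathbb Ee(X_i)|$ exceeds $1/2$. This gives $|a(1)|\ge\exp\big(-2\sum_i(1-|\mathbb Ee(X_i)|)\big)\ge e^{-8\pi\delta}\ge e^{-4\pi}$, contradicting Lemma 5.

## 3. The carry identity

Let $s(x)=\{x\}-\frac12$ for $x\notin\mathbb Z$, and $s=0$ on $\mathbb Z$. Let $u(x)=(\{x\}-\frac12)^2$, which is continuous and equals $s^2+\frac14\mathbf 1_{\mathbb Z}$.

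Independently let $X_i^*$ be $X_i$ or $1-X_i$ with equal probability. Put $S^*=\sum X_i^*$ and $W_j=\sum_{i>j}X_i^*$. Starting from $T_1=X_1^*$, write
$$T_{j-1}+X_j^*=Z_j+T_j,\qquad Z_j\in\{0,1\},\quad T_j\in[0,1].$$
When the left side equals $1$, choose $Z_j$ by a fair coin. Every $T_j$ is then symmetric about $1/2$. Put $x_j=\|T_{j-1}\|$ and $y_j=\|X_j\|$.

**Lemma 7.** *Let $\nu$ be a continuous even probability density on $\mathbb T$. Let $g=s*\nu$ and $\nu_j(t)=\mathbb E\nu(t+W_j)$. Then*
$$\tfrac14-\delta+\mathcal S=2\,\mathbb E\big[(S^*-\tfrac n2)g(S^*)\big]+\mathbb E(u-2sg)(S^*),\tag{7}$$
*where*
$$\mathcal S=\frac12\sum_{j=2}^n\mathbb E\int_{|x_j-y_j|}^{x_j+y_j}\nu_j(t)\,dt.$$

*Proof.* The function $G(x)=x-\frac12-g(x)$ satisfies $G'=\nu$, $G(x+1)=G(x)+1$ and $G(1-x)=-G(x)$. Put
$$U_j=G(T_j+W_j)-\tfrac{n-j}2,\qquad \gamma_j(t)=\mathbb EG(t+W_j)-\tfrac{n-j}2.$$
Then $\gamma_j'=\nu_j$, $\gamma_j(1-t)=-\gamma_j(t)$, and $U_{j-1}=U_j+Z_j-\frac12$. Consequently
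$$\mathbb EU_{j-1}^2=\mathbb EU_j^2+\tfrac14+\mathbb E[(2Z_j-1)\gamma_j(T_j)].$$

Given $x_j=x$ and $y_j=y$, the four pairs $(T_{j-1},X_j^*)\in\{x,1-x\}\times\{y,1-y\}$ are equally likely. Two of them give $(2Z_j-1)\gamma_j(T_j)=-\gamma_j(x+y)$, and the other two give $\gamma_j(|x-y|)$. This remains true at ties. Summing over $j$ yields
$$\mathbb EU_1^2=\mathbb EU_n^2+N/4-\mathcal S.$$
Now substitute $U_1=S^*-\frac n2-g(S^*)$, $U_n^2=(u-2sg+g^2)(S^*)$ and $\mathbb E(S^*-\frac n2)^2=\frac n4-\delta$. ∎

Fix $\varepsilon\in(0,1)$. From now on let $N_2=\lceil1/(\varepsilon\tau)\rceil$ and $J=J_{N_2}$.

**Lemma 8.** *There is an even probability measure $\nu^\circ$ such that, for $\nu=J*\nu^\circ$,*
$$\|s-g\|_\Gamma^2\lesssim\tau,\qquad \mathcal S-\|s-g\|_\Gamma^2\ge c_0\sigma^2/\tau-O(\varepsilon\tau).$$

*Proof.* Let $\omega$ be an even probability measure on $\mathbb T$ with no atoms away from $0$. Then $s-s*\omega$ vanishes at $0$, and elsewhere
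$$|s-s*\omega|(x)=\tfrac12\,\omega\{y:\|y\|>\|x\|\}.$$
This is nonincreasing in $\|x\|$. It follows that
$$\|s-g\|_\Gamma^2\le\|s-g\|_2^2\le2\|s-s*\nu^\circ\|_2^2+O(1/N_2).\tag{8}$$
Let $\ell_0=L_1\tau$, where $L_1\ge\max(1,4L_0)$ is a large absolute constant.

*Case 1: $\ell_0\le1/2$.* Put $\alpha=2^{-10}$. Let $\Pi$ be the measure on $[\ell_0,\frac12]$ with $\Pi[x,\frac12]=\alpha\lambda(x)$. Let $\nu^\circ$ mix the uniform laws on $[-\ell,\ell]$ with weights $\Pi(d\ell)$, and place the remaining mass at $0$. Define
$$\sigma'=\int_0^{1/2}\lambda(\max(x,\ell_0))^2dx\le\sigma.$$
By (8), $\|s-g\|_\Gamma^2\le\alpha^2\sigma'+O(\varepsilon\tau)$.

The quantity $\mathcal S$ is linear and nonnegative in $\nu$, so consider the component with parameter $\ell$. Let $Y$ be independent with density $J$. By (2), (3) and (F4), $\Pr(\|W_j+Y\|\le\ell/2)\ge1/2$ if $L_1$ is large. For this component, therefore, $\nu_j\ge1/(4\ell)$ on $[0,\ell/2]$.

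Given $y_j=y$, take $\mathcal I=[y,y+\ell/4]$ if $y\le1/4$, and $\mathcal I=[y-\ell/4,y]$ otherwise. Modulo $1$, $T_{j-1}$ is $\pm X_1$ plus an independent variable. Lemma 6 thus gives $\Pr(x_j\in\mathcal I)\ge\ell/8$. For $x\in\mathcal I$, the interval $[|x-y|,x+y]$ meets $[0,\ell/2]$ in length at least $\min(y,\ell)/4$.

The component therefore contributes at least $\ell\lambda(\ell)/256$ to $\mathcal S$. Hence
$$\mathcal S\ge\frac1{256}\int_0^{1/2}\int_{\ell\ge x}\lambda(\ell)\,\Pi(d\ell)\,dx\ge\frac{\alpha\sigma'}{512}=2\alpha^2\sigma'.$$
Finally, $x\lambda(x)$ is nondecreasing, and it is constant for $x\ge1/2$. So
$$\sigma\le2\ell_0\lambda(\ell_0)+2\sigma'\lesssim\sqrt{\tau\sigma'}.$$
This gives $\sigma'\gtrsim\sigma^2/\tau$, as required.

*Case 2: $\ell_0>1/2$.* Now $\tau\asymp1$. Let $\nu^\circ$ be uniform on $\mathbb T$ with weight $\alpha$, with the remaining mass at $0$. By (6), $\mathbb Ex_j\ge1/(4\pi)$. Also $\sum_{j\ge2}\mathbb Ey_j\ge\sigma/2$. Hence
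$$\mathcal S\ge\alpha\sum_j\mathbb E\min(x_j,y_j)\ge2\alpha\sum_j\mathbb Ex_j\,\mathbb Ey_j\gtrsim\alpha\sigma.$$
By (8), $\|s-g\|_\Gamma^2\lesssim\alpha^2+\varepsilon\tau$. Take $\alpha$ to be a small constant times $\sigma$. ∎

## 4. Undoing the reflections

Fix $g$ from Lemma 8. It is an odd trigonometric polynomial of degree at most $N_2$, with variation at most $2$. For $I\subset\{2,\dots,n\}$ put
$$P=\sum_{i\notin I}X_i,\qquad Q=\sum_{i\in I}X_i,\qquad S_I=P+|I|-Q.$$
Note that $|\mathbb Ee(kS_I)|=|a(k)|$.

**Lemma 9.** *For every such $I$,*
$$2\operatorname{Cov}(S_I,g(S_I))+\mathbb E(u-2sg)(S_I)\le\operatorname{Var}\mathbb E[S|\Theta]+\|s-g\|_\Gamma^2+\frac1{4r}+2\varepsilon\tau+O_\varepsilon(\sqrt{D\tau}).$$

*Proof.* Let $A(k)=\mathbb Ee(kQ)=\prod_{i\in I}\mathbb Ee(kX_i)$ and
$$B(k)=\operatorname{Cov}(Q,e(kQ))=\sum_{i\in I}\mathbb E\big[(X_i-p_i)(e(kX_i)-1)\big]\prod_{j\in I\setminus\{i\}}\mathbb Ee(kX_j).$$
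Then $|B(k)|\lesssim\lambda(1/|k|)$, and (2) gives $\lambda(1/N_2)\lesssim_\varepsilon1$. For a multiplier $M$, put $\tilde g(x)=\sum_kM(k)\hat g(k)e(kx)$. Independence of $P$ and $Q$ gives
$$\begin{aligned}&\operatorname{Cov}(S_I,g(S_I))-\operatorname{Cov}(S,\tilde g(S))\\&\qquad=\sum_k\hat g(k)\Big[(\bar A-MA)\operatorname{Cov}(P,e(kP))-(\bar B+MB)\,\mathbb Ee(kP)\Big].\end{aligned}\tag{9}$$
We will take $M=\bar A/A$ away from the zeros of $A$. Near them we use a cutoff, in the spirit of the Beurling–Pollard argument in spectral synthesis [12].

**Step 1: the multiplier.** Let $\kappa\in(0,1/20)$. It will be chosen at the end of Step 2, and until then no implied constant depends on it.

Since $\int_\tau^\infty\lambda^2\le\tau$, some $R\in[\tau,\tau e^{1/\kappa^2}]$ satisfies $R\lambda(R)^2\le\kappa^2\tau$. Put $\eta=\kappa\sqrt{\tau/R}$. Then $\lambda(R)\le\eta\le\kappa$, and $\eta$ is bounded below in terms of $\kappa$ alone.

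Define $A_0,B_0$ by the product formulas for $A,B$, replacing each $e(kX_i)$ by $1$ on the event $\|X_i\|>R$. We have
$$\sum_{i\ge2}\Pr(\|X_i\|>R)\le\eta,\qquad \sum_{i\ge2}\mathbb E\big[\|X_i\|;\ \|X_i\|\le R\big]\le R\eta.$$
Telescoping the products gives
$$|A-A_0|\le2\eta,\qquad |\Delta A_0|+|\Delta B_0|\lesssim_\varepsilon R\eta\quad(|k|\le N_2+1).\tag{10}$$

For a finitely supported sequence $F$, write $F^\vee(x)=\sum F(k)e(kx)$ and $\|F\|_*=\|F^\vee\|_1$. Multiplying $F$ by the Fourier transform of a measure increases $\|F\|_*$ by at most the total variation of that measure as a factor. If $F$ is supported in $|k|\le N_2$, multiplying by $e(ky)-1$ costs a factor $O(\min(1,N_2\|y\|))$, by (F4). For such $F$, the same telescoping gives
$$\|F(A-A_0)\|_*+\|F(B-B_0)\|_*\lesssim_\varepsilon\eta\|F\|_*,\tag{11}$$
and likewise for $\bar A-\bar A_0$ and $\bar B-\bar B_0$.

Set
$$\chi=\min\big(1,(|A_0|/\eta-4)_+\big),\qquad M_0=-\frac{\bar B_0^{\,2}}{\max(|B_0|,\eta)^2},\qquad M=\chi\,\frac{\bar A}{A}+(1-\chi)M_0.$$
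Where $\chi>0$ we have $|A|>2\eta$. Where $\chi<1$ we have $|A_0|<5\eta$ and $|A|<1/2$, so $|k|>N_1$ by (5). Moreover $|M|\le1$ and $M(-k)=\overline{M(k)}$, and $M$ is $r$-periodic if $r<\infty$.

The bracket in (9) is affine in $M$. So the sum splits into a part with weight $1-\chi$ and multiplier $M_0$, and a part with weight $\chi$ and multiplier $\bar A/A$.

**Step 2: the part with weight $1-\chi$.** It equals $\operatorname{Cov}(P,F_1^\vee(P))-\mathbb EF_2^\vee(P)$, where
$$F_1=\widehat{\nu^\circ}\,F\,(\bar A-M_0A),\qquad F_2=\widehat{\nu^\circ}\,F\,(\bar B+M_0B),\qquad F=\hat s\,\hat J\,(1-\chi).$$

We use the Carlson–Beurling inequality $\|E\|_*^2\lesssim\|E\|_{\ell^2}\|\Delta E\|_{\ell^2}$ for sequences $E$. To prove it, apply Cauchy–Schwarz to $E^\vee$ on $\|x\|\le y$ and to $(e(x)-1)E^\vee(x)$ on $\|x\|>y$, then optimize over $y$. In particular, if $E$ is supported in $|k|\le N_2$ with $|E|\le b$ and $|\Delta E|\le bR$, then
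$$\|E\|_*\lesssim b\sqrt{N_2R}\lesssim_\varepsilon b\kappa/\eta.\tag{12}$$

On the support of $F$ we have $|k|\gtrsim1/\tau$. The quantities $\chi$ and $M_0$ are $O(1/\eta)$-Lipschitz functions of $A_0$ and $B_0$ respectively. Also $|\Delta\hat J|\lesssim\tau\le R$. By (10), therefore, (12) applies to $F$ and $FM_0$ with $b\lesssim_\varepsilon\tau$.

Next, $(1-\chi)A_0$ and $\bar B_0+M_0B_0$ are $O(\eta)$, and they are $O(1)$-Lipschitz functions of $A_0$ and $B_0$ respectively. So (12) applies to $F(\bar A_0-M_0A_0)$ and $F(\bar B_0+M_0B_0)$ with $b\lesssim_\varepsilon\tau\eta$. Combining these four bounds with (11),
$$\|F_1\|_*+\|F_2\|_*\lesssim_\varepsilon\kappa\tau.$$

For any trigonometric polynomial $f$ of degree at most $N_2$, the first claim of Lemma 6 gives
$$\sup_y\mathbb E|f(X_1+y)|\lesssim\|f\|_1+\tau\|f'\|_1\lesssim_\varepsilon\|f\|_1.$$
Since $P$ contains $X_1$, this bounds $\mathbb E|f(P)|$, and hence the term $i=1$ in the expansion (4) of $\operatorname{Cov}(P,f(P))$. Applied to $f(\cdot+X_i)-f$, it bounds the sum of the other terms by $O_\varepsilon(\lambda(1/N_2)\|f\|_1)$.

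This part of (9) is therefore $O_\varepsilon(\kappa\tau)$. Fix $\kappa=\kappa(\varepsilon)$ so that its modulus is at most $\varepsilon\tau$. Now $1/\eta\lesssim_\varepsilon1$.

**Step 3: the part with weight $\chi$.** Here the coefficient of $\operatorname{Cov}(P,e(kP))$ vanishes. Since $\mathbb Ee(kP)=a(k)/A(k)$, this part has modulus at most
$$\eta^{-1}\sum_{0<|k|\le N_2}|\hat g(k)|\,|B(k)|\,|a(k)|.$$
If $r<\infty$, then $B$ and $a$ are $r$-periodic and $B(0)=0$. Each residue occurs $O_\varepsilon(1)$ times, because $\tau\ge1/r$. In all cases the sum is
$$\lesssim_\varepsilon\sum_{1\le k\le r/2}\frac{\min(1,\lambda(1/k))}k\,|a(k)|\lesssim\sqrt{D\tau},\tag{13}$$
by (2) and Lemma 5(b). We have shown
$$\operatorname{Cov}(S_I,g(S_I))\le\operatorname{Cov}(S,\tilde g(S))+\varepsilon\tau+O_\varepsilon(\sqrt{D\tau}).\tag{14}$$

**Step 4: the quadratic terms.** We first show $\|\tilde g\|_\infty\lesssim_\varepsilon1$. The frequencies $N_1<|k|\le N_2$ contribute $O_\varepsilon(1)$. If $N_1\ge1$, let $v$ be the de la Vallée Poussin multiplier. It equals $1$ for $|k|\le N_1$, is supported in $|k|\le2N_1$, and has $\|v\|_*\le3$. For $c_1$ small enough,
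$$\|v(1-A)\|_*\le C\lambda(1/N_1)\le\tfrac12.$$
On $|k|\le N_1$, therefore, $M=\bar A\sum_{j\ge0}(v(1-A))^j$ agrees with the Fourier transform of a measure of total variation at most $2$. The Fourier partial sums of $s$, and hence of $g$, are uniformly bounded. This proves the bound on $\tilde g$.

On $\Gamma$, too, $\tilde g$ is obtained from $g$ by the multiplier $M$. So Parseval's identity gives $\|\tilde g\|_\Gamma\le\|g\|_\Gamma$. Since $|M(k)-1|\lesssim\lambda(1/|k|)$ for $|k|\le N_1$, it also gives $\|\tilde g-g\|_\Gamma^2\lesssim\sigma+1/(N_1+1)\lesssim\tau$.

It follows that $\tilde g^2-u$ and $u-sg$ both have squared $\Gamma$-norm $O_\varepsilon(\tau)$. The first is bounded by $O_\varepsilon(1)$. The second is continuous with variation $O(1)$. Parts (a) and (c) of Lemma 5 give
$$\begin{aligned}\mathbb E\tilde g(S)^2&\le\mathbb Eu(S)+\langle g^2-u\rangle+O_\varepsilon(\sqrt{D\tau}),\\ \mathbb E(u-2sg)(S_I)&\le-\mathbb Eu(S_I)+2\langle u-sg\rangle+O_\varepsilon(\sqrt{D\tau}).\end{aligned}$$

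By (3), $|\mathbb Ee(kS_I)-a(k)|=|\mathbb Ee(kP)|\,|\bar A-A|\lesssim|a(k)|\min(1,\lambda(1/|k|))$. Hence (13) gives $|\mathbb Eu(S)-\mathbb Eu(S_I)|\lesssim\sqrt{D\tau}$. Adding the two inequalities above,
$$\mathbb E\tilde g(S)^2+\mathbb E(u-2sg)(S_I)\le\|s-g\|_\Gamma^2+\frac1{4r}+O_\varepsilon(\sqrt{D\tau}).$$
Combine this with (14) and with $2\operatorname{Cov}(S,\tilde g(S))-\mathbb E\tilde g(S)^2\le\operatorname{Var}\mathbb E[S|\Theta]$. ∎

**Proof of Proposition 4.** The right side of (7) is an average over reflection patterns. Reflecting every variable leaves each term unchanged, so it equals the average over $I\subset\{2,\dots,n\}$ with $S_I$ in place of $S^*$.

Lemma 5(c) gives $|\mathbb Eg(S_I)|\lesssim\sqrt D$, and the average of $|\mathbb ES_I-n/2|$ is at most $\sqrt m$. So replacing $\mathbb E[(S_I-\frac n2)g(S_I)]$ by the covariance costs $O(\sqrt{mD})$ on average. Lemmas 7–9 now give
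$$\operatorname{Var}\mathbb E[S|\Theta]\ge\frac14-\delta-\frac1{4r}+c_0\frac{\sigma^2}\tau-O(\varepsilon\tau)-O_\varepsilon\big(\sqrt{D\tau}+\sqrt{mD}\big).$$
Subtract this from $\operatorname{Var}S=n/4-m-\delta$, apply the AM–GM inequality to the last terms, and rescale $\varepsilon$. ∎

## 5. From variance to entropy

Let $n$ be large, and suppose the entropy of $S$ is at least the claimed maximum. By (1), concavity of the logarithm, and (F3),
$$H(K|\Theta)-D\ge H_N+\frac{H_n-H_N}r\ge H_N+\frac1{2nr}-O(n^{-2}\tau).\tag{15}$$

**Lemma 10.** *For each $\zeta>0$ and all $n\ge n_0(\zeta)$, this assumption implies $m+\sigma+nD\le\zeta/r$.*

*Proof.* Apply the Gaussian entropy bound to $S$, after adding an independent uniform variable on $[0,1/r]$ if $r<\infty$. With (F3), this gives $\operatorname{Var}S\ge n/4-O(1)$. Hence $m=O(1)$.

Put $p=\mathbb EW/N$ and $q=1-p$. Then $N(p-\frac12)^2\le m$, so $p=\frac12+O(n^{-1/2})$. Let $\beta$ be the law $\mathrm{Bin}(N,p)$, and set
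$$\varphi(k)=-\log\beta_k-\tfrac2n(k-Np)^2\qquad(0\le k\le N).$$
This sequence is convex, because
$$\log\Big(1+\frac1k\Big)+\log\Big(1+\frac1{N-k}\Big)\ge\frac2{2k+1}+\frac2{2(N-k)+1}\ge\frac4n.$$

Put $K'=\min(K,N)$ and $\varphi(n)=\varphi(N)$. The pair $(K',\Theta)$ determines $K$ unless $S\in\{N,n\}$. By Lemma 6 and Hoeffding's inequality, that event has probability $O(\tau e^{-cn})$.

Apply (F1) to the law of $K'$ given $\Theta$, with reference law $\beta$. Since $\operatorname{Var}(K'|\Theta)\le\operatorname{Var}(S|\Theta)$, we obtain
$$H(K|\Theta)\le\mathbb E\varphi(K)+\tfrac2nV+O(\tau e^{-cn}).\tag{16}$$

Let $\Phi(x)=\mathbb E\varphi(\lfloor x+W\rfloor)$, so that $\mathbb E\varphi(K)=\mathbb E\Phi(X_1)$. Applying (F2) to the linear interpolation of $\varphi$ on $[0,N]$ gives
$$\int_0^1\Phi\le H(\beta)-\tfrac2nNpq.$$

Let $\Omega(t)=\log\frac t{1-t}-4(t-\frac12)$, which is $O(|t-\frac12|^3)$ near $\frac12$. For $k<N$,
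$$\Delta\varphi(k)=\Omega\big(\tfrac{k+1}n\big)-\Omega(p)-\tfrac4n(p-\tfrac12).$$
Hoeffding's inequality thus gives $\mathbb E|\Delta\varphi(\lfloor W\rfloor)|\lesssim n^{-3/2}$, even after conditioning on any one summand. So $\Phi$ has variation $O(n^{-3/2})$.

Moreover, $\lfloor x+W\rfloor=\lfloor\frac12+W\rfloor$ unless $\|W\|\ge\|x\|$. By (3),
$$|\Phi(x)-\Phi(\tfrac12)|\lesssim n^{-3/2}\min(1,\lambda(\|x\|)).$$
Lemma 6, applied to a multiple of $n^{3/2}(\Phi-\Phi(\frac12))$, now gives
$$\mathbb E\varphi(K)\le H(\beta)-\tfrac2nNpq+O(n^{-3/2}\tau).\tag{17}$$

We also need
$$H(\beta)\le H_N-\tfrac12(p-\tfrac12)^2.\tag{18}$$
To prove it, let $L-1\sim\mathrm{Bin}(N-2,p)$. Differentiation gives
$$\frac{d^2}{dp^2}H(\beta)=-\frac N{pq}+N(N-1)\,\mathbb E\Big[\log\Big(1+\frac1L\Big)+\log\Big(1+\frac1{N-L}\Big)\Big].$$
We have $\log(1+\frac1L)\le\frac1L-\frac1{2L(L+1)}$, $\mathbb E\frac1L\le\frac1{(N-1)p}$, and $L(L+1)\le N(N-1)$. Together with the same bounds for $N-L$, these show that the second derivative is at most $-1$. Symmetry about $p=1/2$ gives (18).

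Since $Npq=N/4-N(p-\frac12)^2$, (18) implies
$$H(\beta)-\tfrac2nNpq\le H_N+\tfrac2n\big(\tfrac34m-\tfrac N4\big).$$
Combine this with (15)–(17) and Proposition 4. For $\varepsilon\le1/8$ and $n$ large in terms of $\varepsilon$, we obtain
$$\frac m8+c_0\frac{\sigma^2}\tau+\frac{nD}4\le2\varepsilon\tau.$$
Hence $m+\sigma+nD\lesssim\sqrt\varepsilon\,\tau$. For small $\varepsilon$ this forces $\tau\le2/r$, and the lemma follows. ∎

**Proof of Theorem 1.** Take $r=\infty$. If $h(S)\ge H_N$, Lemma 10 gives $m=\sigma=D=0$. Thus $X_2,\dots,X_n$ are fair bits and $X_1$ is uniform. This configuration has $h(S)=H_N$. ∎

**Proof of Corollary 3.** The sum capacity is the supremum of $I(X_1,\dots,X_n;Y)$ over independent inputs. After rescaling the inputs to $[0,1]$, it equals
$$\log A-\tfrac12\log(2\pi e)+\sup h(S+Z/A).$$
The supremum is at least $H_N$. For the upper bound, let $L=\lfloor Z/\sqrt A+\frac12\rfloor$. Given $L$, the variable $X_1+Z/A$ lies in an interval of length $1+A^{-1/2}$. Theorem 1 gives
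$$h(S+Z/A)\le H(L)+H_N+\log(1+A^{-1/2})=H_N+o(1).\qquad∎$$

## 6. Finite alphabets

Let $r<\infty$ and suppose $H(S)\ge H_{n,r}$. Keep $p,q,\beta$ from §5. All $o(1)$ terms below refer to $n\to\infty$ and are uniform in $r$. Put
$$\Lambda=\lambda(1/r)=\sum_{i\ge2}\Pr(0<X_i<1),\qquad \bar\lambda(x)=\lambda(\max(\|x\|,1/r))\le\Lambda.$$
Since $\sigma\ge\min(1,\Lambda)^2/r$, Lemma 10 with $\zeta=1/16$ gives $\Lambda\le1/4$ and $D\le1/(rn)$. We will show that $\Lambda=0$.

**Step 1: the law of $X_1$.** Let $\mu$ and $\rho$ be the densities on $\Gamma$ of $X_1\bmod1$ and $\Theta$. Let $\rho^*$ be the density proportional to $e^{H_n}$ at $0$ and to $e^{H_N}$ elsewhere. Put $D^*=\langle\rho\log(\rho/\rho^*)\rangle$.

From $\langle\rho\log\rho-\rho+1\rangle\le1/(rn)$ we get $\rho=1+O(n^{-1/2})$ uniformly. Hence $\|\rho-1\|_\Gamma^2\lesssim D$ and $\|\rho-\rho^*\|_\Gamma^2\lesssim D^*$. By (F3), $\langle|\rho^*-1|\rangle\lesssim1/(rn)$.

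The density $\rho$ is the convolution of $\mu$ with the law of $W\bmod1$, which has mass at least $3/4$ at $0$. By a Neumann series, this convolution has an inverse of norm at most $2$ on every $L^j(\Gamma)$. Writing $\rho-1=(\rho^*-1)+(\rho-\rho^*)$ for the last estimate, we obtain
$$\mu=1+O(n^{-1/2}),\qquad\|\mu-1\|_\Gamma^2\lesssim\frac1r,\qquad\langle|\mu-1|\bar\lambda\rangle\lesssim\frac\Lambda{rn}+\sqrt{D^*}\,\|\bar\lambda\|_\Gamma.\tag{19}$$

**Step 2: a reference law.** Let $\alpha=\Pr(X_1=1\mid X_1\in\{0,1\})$ and $\beta^\circ_j=(1-\alpha)\beta_j+\alpha\beta_{j-1}$. Define
$$\psi_j=-\log\beta_j-H(\beta),\qquad\psi_j^\circ=-\log\beta_j^\circ-H(\beta^\circ).$$
Let $\Psi(y)=\psi_{\lfloor y\rfloor}$ for $y\notin\mathbb Z$, and $\Psi(y)=\psi_y^\circ$ for $y\in\mathbb Z$. Terms with zero weight are omitted throughout.

Let $\mathcal K$ be the average relative entropy of the law of $K$ given $\Theta$, taken with respect to $\beta$ when $\Theta\ne0$ and to $\beta^\circ$ when $\Theta=0$. With $w=\Pr(\Theta=0)$, the chain rule gives
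$$H(S)=H_{n,r}-D^*-(1-w)(H_N-H(\beta))-w(H_n-H(\beta^\circ))+\mathbb E\Psi(S)-\mathcal K.\tag{20}$$
Both entropy differences are nonnegative by [3, 4].

An integer-valued variable of variance at most $v\ge1$ has entropy at most $\frac12\log(2\pi ev)+O(e^{-v})$. To see this, compare with a discrete Gaussian and use Poisson summation. The variance of $\beta^\circ$ is at most $n/4-(\alpha-\frac12)^2$. Since $w\ge\Lambda/r$, (F3) gives
$$w(H_n-H(\beta^\circ))\ge\big(2(\alpha-\tfrac12)^2-o(1)\big)\frac\Lambda{rn}.\tag{21}$$

**Step 3: a lower bound on $\mathcal K$.** For $\theta\in(0,1)$ on the grid, put $z_\theta(y)=\mathbf 1_{\{y\}>\theta}+\alpha\mathbf 1_{\{y\}=\theta}-\{y\}$. This vanishes on $\mathbb Z$. Conditioning on $W$ gives
$$\rho(\theta)\,\mathbb E[K-Np\mid\Theta=\theta]=\mathbb E\big[\mu(\theta-W)\,(W-Np+z_\theta(W))\big].$$
Replacing $\mu$ by $1$ turns the right side into $b(\theta):=\mathbb Ez_\theta(W)$. By (4) and Minkowski's inequality, the error has $\Gamma$-norm $O(\Lambda\|\mu-1\|_\Gamma)$. So (F1) and (19) give
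$$\langle b^2\mathbf 1_{\theta\ne0}\rangle\lesssim n\mathcal K+\Lambda^2/r.$$

Let $t_l=\Pr(\|W\|\ge l/r)$. Then $t_1\le\Lambda$, and for $2\le l\le r/2$,
$$t_l\le b\big(\tfrac{l-1}r\big)-b\big(1-\tfrac{l-1}r\big).$$
Considering the events on which exactly one summand of $W$ is nonintegral, we get $t_l\ge\frac12\sum_{i\ge2}\Pr(\|X_i\|\ge l/r)$. In particular $\Pr(W\notin\mathbb Z)\ge\Lambda/2$, and $\lambda(k/r)\le\frac2k\sum_{l\le k}t_l$. Hardy's inequality now yields
$$\|\bar\lambda\|_\Gamma^2\lesssim n\mathcal K+\Lambda^2/r.\tag{22}$$

**Step 4: an upper bound on $\mathbb E\Psi(S)$.** For grid points $x\in(0,1)$ put $\Psi(x;y)=\Psi(x+y)$. Put $\Psi(0;y)=(1-\alpha)\Psi(y)+\alpha\Psi(y+1)$. Then $\mathbb E\Psi(S)=\mathbb E\langle\mu\,\Psi(\cdot;W)\rangle$.

Let $\tilde\psi_j=(1-\alpha)\psi_j^\circ+\alpha\psi_{j+1}^\circ$. Since $\beta$ and $\beta^\circ$ are log-concave, $\psi$ and $\tilde\psi$ are convex. Both have mean zero under $\beta$. Extend them to $[0,N]$ by linear interpolation.

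The convex function $\psi+\frac{\mu(0)}r(\tilde\psi-\psi)$ equals $\langle\mu\Psi(\cdot;y)\rangle$ at integers $y$. By (F2), its expectation at $W$ is nonpositive. Subtracting it gives
$$\mathbb E\Psi(S)\le\mathbb E\Big[-\frac{d(W)}r-\frac{\mu(0)-1}r(\tilde\psi-\psi)(W)+\langle(\mu-1)\Psi(\cdot;W)\rangle;\ W\notin\mathbb Z\Big],\tag{23}$$
where $d(y)=(\tilde\psi-\psi)(y)-r\big(\langle\Psi(\cdot;y)\rangle-\psi(y)\big)$.

For a grid point $y=j+\theta$ with $0<\theta<1$, counting grid points gives
$$\langle\Psi(\cdot;y)\rangle=\psi(y)+\tfrac1r\big(\psi_{j+1}^\circ-\alpha\psi_j-(1-\alpha)\psi_{j+1}\big).$$
Therefore
$$d(y)=(1-\theta)(1-\alpha)(\Delta\psi_j-\Delta\psi_j^\circ)+\theta\alpha(\Delta\psi_{j+1}^\circ-\Delta\psi_j).$$

Call $y$ *central* if $|y-Np|\le n^{0.55}$. By (3) and Hoeffding's inequality conditioned on one summand,
$$\Pr(W\text{ is not central},\ \|W\|\ge x)\lesssim e^{-n^{0.1}}\lambda(x).$$
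All values of $\psi$, $\tilde\psi$, $d$ and $\Psi(x;y)$ in (23) are $O(n)$. So noncentral values are negligible in the estimates that follow.

Let $\varrho_j=\beta_{j-1}/\beta_j=jq/((n-j)p)$ and $\iota=H(\beta^\circ)-H(\beta)$. The number $\iota$ is a weighted Jensen–Shannon divergence between $\beta$ and its shift. Hence
$$0\le\iota\le\sum_j\frac{(\beta_j-\beta_{j-1})^2}{\max(\beta_j,\beta_{j-1})}\lesssim\frac1n.$$
We have the exact formulas
$$\Delta\psi_j=\log\varrho_{j+1},\qquad\psi_j^\circ-\psi_j=-\log(1-\alpha+\alpha\varrho_j)-\iota,\qquad\psi_{j+1}^\circ-\psi_j=-\log\Big(\alpha+\frac{1-\alpha}{\varrho_{j+1}}\Big)-\iota.$$

For central $y$ put $\xi=(y-Np)/(Npq)$. For $j=y+O(1)$ we have $\varrho_j=1+\xi+O(n^{-0.9})$ and $\Delta\varrho_j=(4+o(1))/n$. For central nonintegral $y$, these formulas give
$$d(y)=(4+o(1))\frac{\alpha(1-\alpha)}n,\qquad(\tilde\psi-\psi)(y)=O(n^{-0.9}),$$
and
$$\Psi(x;y)-\psi_{\lfloor y+1/2\rfloor}=z(x,y)\,\xi+O(n^{-0.9})\,\mathbf 1_{\|y\|\ge\|x\|}.$$
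Here $z(x,y)$ is defined as the left side with $\psi_j$ replaced by $j$ and $\psi_j^\circ$ by $j-\alpha$. It is bounded, is $1$-periodic in $y$, and vanishes unless $\|y\|\ge\|x\|$. Set $z(x,y)=0$ for $y\in\mathbb Z$.

In the expansion (4) of $\operatorname{Cov}(W,z(x,W))$, the $i$th integrand vanishes unless $0<X_i<1$. So (3) bounds this covariance by $O((1+\Lambda)\bar\lambda(x))$. Consequently
$$\big|\mathbb E[\Psi(x;W)-\psi_{\lfloor W+1/2\rfloor};\ W\notin\mathbb Z]\big|\lesssim n^{-0.9}\,\bar\lambda(x).$$
Insert these estimates into (23). Using $\langle\mu-1\rangle=0$, (19), and $\Pr(W\notin\mathbb Z)\ge\Lambda/2$, we get
$$\mathbb E\Psi(S)\le-\big(2\alpha(1-\alpha)-o(1)\big)\frac\Lambda{rn}+O(n^{-0.9})\sqrt{D^*}\,\|\bar\lambda\|_\Gamma.\tag{24}$$

**Step 5: conclusion.** By the AM–GM inequality and (22), the last term of (24) is at most $D^*/2+o(1)(\mathcal K+\Lambda/(rn))$. Also $2\alpha(1-\alpha)+2(\alpha-\frac12)^2=\frac12$. Thus (20), (21) and (24) give, for large $n$,
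$$H(S)\le H_{n,r}-\frac{D^*}2-\frac{\mathcal K}2-\frac\Lambda{4rn}.$$
Since $H(S)\ge H_{n,r}$, we conclude that $D^*=\mathcal K=\Lambda=0$.

Now (23) gives $\mathbb E\Psi(S)\le0$, so (20) forces $H(\beta)=H_N$ and $H(\beta^\circ)=H_n$. By (18), $p=1/2$. Strict concavity and symmetry of $H(\beta^\circ)$ in $\alpha$ give $\alpha=1/2$.

Since $\Lambda=\mathcal K=0$, the variable $W$ has law $\beta$. Its variance is $N/4$, so $X_2,\dots,X_n$ are fair bits. Finally, $\mu=\rho=\rho^*$. This is the configuration in Theorem 2, and by (20) it attains $H_{n,r}$. ∎
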